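\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{On the optimal strong rate of positivity preserving schemes\\ for the alpha-CIR process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an adaptive positivity preserving scheme for the Cox-Ingersoll-Ross (CIR) process with spectrally positive $\alpha$-stable jumps. With $N$ evaluations of the driving noise on average, its $L^1$-error is of order $N^{-1/\alpha}$ when the equation has a Brownian part, and of order $N^{1/2-2/\alpha}$ when it has none. This holds for every $\alpha\in(1,2)$ and all values of the drift and volatility parameters, with no Feller condition and no logarithmic loss. We also prove that no algorithm based on sequential evaluations of the noise converges faster.
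\end{abstract}

\section*{Introduction}

This article determines how accurately the \emph{alpha-CIR process} can be computed from finitely many values of its driving noise. The process is the non-negative solution of
\begin{equation}\label{sde}
dX_t=(a-kX_t)\,dt+\sigma_1X_t^{1/2}\,dW_t+\sigma_2X_{t-}^{1/\alpha}\,dZ_t,\qquad X_0=x_0,
\end{equation}
where $a,\sigma_1\ge0$, $\sigma_2>0$ and $k\in\mathbb R$. Here $W$ is a Brownian motion and $Z$ is an independent centred $\alpha$-stable process without negative jumps, $1<\alpha<2$. The solution is a branching process with immigration, see Fu and Li \cite{FL}. Jiao, Ma and Scotti \cite{JMS} proposed it as a model for interest rates.

Our starting point is the work of Li and Taguchi \cite{LT}, who extended an implicit scheme of Alfonsi \cite{Alf} to \eqref{sde}. For $a>\sigma_1^2/2$ and $\alpha>\sqrt2$ they bound the $L^1$-error with $N$ steps by $C/\log N$. For $\sigma_1=0$ they obtain a polynomial order smaller than $(2/\alpha-1)/(4\alpha)$. Li and Liu \cite{LL} later proved every order below $\min\{\alpha/4,1/(2\alpha)\}$ for the related alpha-CEV process. They point out that their method removes the restriction on $\alpha$ and gives a polynomial order for \eqref{sde} when $a>\sigma_1^2/2$. The exponents just listed are all below $0.36$.

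More is known without jumps. Hefter and Herzwurm \cite{HH} obtained polynomial orders for all $a>0$, and Hefter and Jentzen \cite{HJ} showed that the best order on equidistant grids tends to zero with $a/\sigma_1^2$. Hefter, Herzwurm and M\"uller-Gronbach \cite{HHM} proved that adaptive algorithms cannot exceed order one. Very recently, Li, Qiao and Zhang \cite{LQZ} attained order one for every Feller index. For adaptive schemes with finite activity jumps we refer to \cite{KLS}\cite{Sch}.

Let $e_N(t)$ be the smallest $L^1$-error with which $X_t$ can be approximated from $N$ sequentially chosen values of $(W,Z)$ on average, and set
\begin{equation}\label{r}
r=\frac1\alpha\quad\text{if }\sigma_1>0,\qquad r=\frac2\alpha-\frac12\quad\text{if }\sigma_1=0 .
\end{equation}
Our main result, Corollary \ref{main}, states that for all parameters and all $x_0,T>0$,
\[
cN^{-r}\le e_N(T)\le\sup_{t\le T}e_N(t)\le CN^{-r},
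\]
and that the upper bound is attained by a scheme with non-negative values. Note that $r>1/2$ in all cases. The scheme is not that of \cite{LT}: it uses the same kind of information, but chooses its grid adaptively.

The exponent has a simple explanation. On a step of length $h$, the largest term which the increments do not determine is $\int W\,dZ$, or $\int Z_-\,dZ$ when $\sigma_1=0$. It has size $h^{r+1/2}$ and heavy tails. We bisect the intervals on which $Z$ increases unusually much, at a bounded expected cost per step. After this the relative error has moments of all orders, and $1/h$ centred errors add up to $h^r$.

This argument needs smooth coefficients. We use it on blocks during which the solution stays above a fixed fraction of its starting value, and add the errors of the blocks by means of the $L^1$-Lipschitz property of the flow. That property was used in a similar way for the diffusion in \cite{HH}. The result is Theorem \ref{thmA}, which covers $a=0$ and $a>\sigma_1^2/(2+2\alpha)$, and hence the whole range of \cite{LT}.

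For the remaining values of $a$ we use the fact that solutions coalesce at zero, so that only the path after the last zero has to be computed accurately. This principle also underlies the algorithm of \cite{LQZ}. Here it is implemented by a recursion based on scaling, in Theorem \ref{thmB}. The lower bound is Theorem \ref{thmC}. It exploits an unobserved area term, as in Clark and Cameron \cite{CC}, and is localised away from the boundary, as in \cite{HHM}.

\section*{Notations and Assumptions}

The pair $(W,Z)$ is a L\'evy process for a filtration $(\F_t)$ satisfying the usual conditions. The L\'evy measure $\nu$ of $Z$ is a positive multiple of $z^{-1-\alpha}dz$ on $(0,\infty)$, and $\widetilde{\mathcal N}$ is the compensated jump measure. Besides scaling, we use the standard facts
\begin{equation}\label{Z}
\E e^{-uZ_t}=e^{c_Ztu^\alpha}\quad(u\ge0),\qquad \PP\Big(\sup_{s\le t}|Z_s|>y\Big)\le Cty^{-\alpha}.
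\end{equation}
For $q<\alpha$ put $\nu_q=\int((1+z)^q-1-qz)\,\nu(dz)$. Then $\nu_q<0$ for $0<q<1$, and $\nu_q\le Cq^2$ for $q\le-1$. We write $(L^0_t,L^1_t,L^2_t)=(t,W_t,Z_t)$ and $(\mathsf e_0,\mathsf e_1,\mathsf e_2)=(1,1/2,1/\alpha)$. For $I=[s,t]$ we set
\[
L^j_I=L^j_t-L^j_s,\qquad L^{jl}_I=\int_s^t(L^j_{u-}-L^j_s)\,dL^l_u,\qquad W_I=L^1_I,\quad Z_I=L^2_I .
\]

As in \cite{MG}\cite{HHM}, an \emph{algorithm} with horizon $T$ evaluates $(W,Z)$ at times in $[0,T]$, one after another and in any order. Each time, the decision to stop and the output $\widehat X$ are measurable functions of the earlier observations and of an independent random seed. The \emph{cost} is the number of evaluations, and
\[
e_N(T)=\inf\{\E|X_T-\widehat X| : \E[\mathrm{cost}]\le N\}.
\]
A linear time change preserves the form of \eqref{sde} and the ratio $a/\sigma_1^2$, so in the proofs we take $T\le1$. The constants $c,C,C_p>0$ in the upper bounds do not depend on $T\le 1$. When $\sigma_1>0$, they depend on $|k|$, $\sigma_2$ and $x_0\ge0$ only through an upper bound for these numbers. A statement containing $C_p$ holds for every $p\ge2$.

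By \cite{FL}, equation \eqref{sde} has a pathwise unique non-negative strong solution. We denote by $\Phi_{s,t}(x)$ the solution started from an $\F_s$-measurable $x\ge0$ at a stopping time $s$. We use the Burkholder-Davis-Gundy inequalities and the following two results. Kunita's inequality \cite[Theorem 4.4.23]{App} states that, for any L\'evy measure and any predictable $H$,
\[
\E\sup_{u\le t}\Big|\int_0^u\!\!\int H\,d\widetilde{\mathcal N}\Big|^p\le C_p\,\E\Big[\Big(\int_0^t\!\!\int H^2\,d\nu\,ds\Big)^{p/2}+\int_0^t\!\!\int|H|^p\,d\nu\,ds\Big].
\]
The Rosenthal-Burkholder inequality \cite{Bur} states that, for non-negative $z_j$ adapted to a filtration $(\mathcal H_j)$,
\begin{equation}\label{ros}
\E\Big(\sum_jz_j\Big)^p\le C_p\,\E\Big[\Big(\sum_j\E[z_j|\mathcal H_{j-1}]\Big)^p+\sum_jz_j^p\Big].
\end{equation}

Finally, we call an exponent $q\in(0,1)$ \emph{repelling} if $a>(1-q)\sigma_1^2/2$, and \emph{attracting} if $a<(1-q)\sigma_1^2/2$ or $a=0$. This records the sign of the drift of $X^q$ near zero.

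\section{An adaptive scheme for the alpha-CIR process}

\subsection{One step for a truncated equation}

Fix a smooth $\chi:(0,\infty)\to(0,\infty)$ which is constant near zero and satisfies $\chi(v)=v$ for $v\ge1/4$ and $0\le v\chi'(v)/\chi(v)\le1$. Let the parameters $(\bar a,\bar k,\bar\sigma_1,\bar\sigma_2)$ range over a bounded set, with $\bar a,\bar\sigma_1,\bar\sigma_2\ge0$, and with $\bar\sigma_1=0$ if $\sigma_1=0$. Put
\[
b_0(v)=v\big(\bar a/\chi(v)-\bar k\big),\qquad b_1(v)=\bar\sigma_1v\chi(v)^{-1/2},\qquad b_2(v)=\bar\sigma_2v\chi(v)^{1/\alpha-1}.
\]
The functions $v^{i-1}b_j^{(i)}(v)$ are bounded for each $i\ge0$. The \emph{truncated equation}
\begin{equation}\label{V}
dV_t=\sum_{j=0}^2b_j(V_{t-})\,dL^j_t
\end{equation}
coincides with the alpha-CIR equation with these parameters until $V$ reaches $1/4$. Its solution is positive, and $U=\log V$ satisfies
\begin{equation}\label{U}
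dU_t=f_0(U_t)\,dt+f_1(U_t)\,dW_t+\int_0^\infty\log(1+\phi(U_{t-})z)\,\widetilde{\mathcal N}(dt,dz),
\end{equation}
where $\phi(u)=e^{-u}b_2(e^u)$ and $f_0,f_1,\phi$ are bounded and Lipschitz. Since $-\phi/2\le\phi'\le0$,
\begin{equation}\label{jump}
-\min\{1/2,Cz\}\le\partial_u\log(1+\phi(u)z)\le0 .
\end{equation}
The increments of $U$ on $[0,1]$ have bounded moments of every order, and $\E\sup_{t\le u}|U_t-U_0|^2\le Cu$ for $u\le1$. For $q<\alpha$, the generator of \eqref{V} maps $v^q$ to $v^qg_q(v)$, where
\begin{equation}\label{gq}
g_q(v)=q\Big(\bar a-\frac{1-q}2\bar\sigma_1^2\Big)\chi(v)^{-1}-q\bar k+\nu_q\bar\sigma_2^\alpha\chi(v)^{1-\alpha}.
\end{equation}

Consider a step $I_0=[s,s+h]$ with $h\le1$. Its dyadic subintervals of length $2^{-\ell}h$ are said to have level $\ell$. Starting from $I_0$, we bisect an interval $I$ of level $\ell$ whenever
\[
Z_I>R_\ell:=h^{1/\alpha}\,2^{\sqrt\ell},
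\]
and then examine both halves. This produces a partition $I_1,\dots,I_K$ of $I_0$, numbered from left to right, at a cost of $K$ evaluations. On each piece we use the Milstein-type map
\[
\psi_I(v)=v\max\{1/2,\,1+\pi_I(v)\},\qquad
\pi_I(v)=\frac1v\Big(\sum_{j}b_j(v)L^j_I+\frac12b_1(v)b_1'(v)(W_I^2-|I|)\Big).
\]
The partition depends on $Z$, which creates a bias. We compensate for it by defining the step as
\begin{equation}\label{step}
\Psi_{I_0}(v)=\psi_{I_K}\circ\dots\circ\psi_{I_1}(v)\cdot\exp\Big(\sum_{j,l\in\{0,2\}}\mu_{jl}\,h^{\mathsf e_j+\mathsf e_l}\,\frac{b_j(v)b_l'(v)}v\Big),
\end{equation}
where $\mu_{jl}=h^{-\mathsf e_j-\mathsf e_l}\,\E\sum_{i\le K}L^{jl}_{I_i}$. These four numbers are finite by \eqref{leaves} below. By scaling they depend only on the law of $Z$.

\subsection{Blocks and runs}

Let $\theta(x)=x\wedge1$, except that $\theta(x)=(x\wedge1)^{\alpha-1}$ when $a=\sigma_1=0$. For $x>0$ and $\theta=\theta(x)$, the process $u\mapsto\Phi_{s,s+\theta u}(x)/x$ solves an alpha-CIR equation, driven by the rescaled noise, with parameters
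\begin{equation}\label{par}
(\bar a,\bar k,\bar\sigma_1,\bar\sigma_2)=\big(a\theta/x,\ k\theta,\ \sigma_1(\theta/x)^{1/2},\ \sigma_2\theta^{1/\alpha}x^{1/\alpha-1}\big).
\end{equation}
These are bounded in $x$. As $x\downarrow0$ they tend to $(a,0,\sigma_1,0)$, or to $(0,0,0,\sigma_2)$ when $a=\sigma_1=0$. For $N\ge2$ and a large constant $m_0$, to be fixed in Lemma \ref{block}, put
\[
\kappa=\frac1{1+r},\qquad x_*=N^{-1/\kappa},\qquad m(x)=\lceil m_0N(x\wedge1)^\kappa\rceil .
\]

A \emph{block} from $(s,x)$, where $s<T$ and $x\ge x_*$, is computed as follows. Take \eqref{V} with the parameters \eqref{par} and the rescaled noise. Starting from $\widehat V_0=1$, apply \eqref{step} on the grid $(i/m)\wedge t_*$, where $m=m(x)\ge m_0$ and $t_*=1\wedge((T-s)/\theta)$. Stop at the first grid time $\tau$ at which $\widehat V_\tau\le1/2$ or $\tau=t_*$. The duration and the output of the block are
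\[
\delta=\theta\tau,\qquad y=x\min\{\widehat V_\tau,\ m^{4/(\alpha-1)}\}.
\]
A \emph{complete} block is defined in the same way with $t_*=1$, that is, ignoring the horizon.

A \emph{run} from $(s,x)$, $x\ge0$, with restart level $\lambda\in\{0\}\cup[2x_*,1]$, is a succession of blocks. Put $\tau_0=s$ and $y_0=x$. Given $(\tau_j,y_j)$, set
\[
Y_j=y_j\quad\text{if }y_j\ge x_*,\qquad Y_j=\lambda\quad\text{if }y_j<x_* .
\]
In the second case we call $\tau_j$ a \emph{death}. If $\tau_j=T$ or $Y_j=0$, the run ends with output $Y_j$. Otherwise $\tau_{j+1}$ and $y_{j+1}$ are the end time and the output of the block from $(\tau_j,Y_j)$. A run with $\lambda=0$ is called \emph{killed}.

\begin{Rem}
To simulate the scheme one samples stable increments and, at each bisection, the midpoints of a Brownian and of a stable bridge. The latter has a density proportional to the product of two stable densities. Individual jumps are never needed.
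\end{Rem}

\section{Strong convergence}

\subsection{Auxiliary estimates}

The next two lemmas are proved in the Appendix. Let $\beta=(1+\alpha)/2$.

\begin{Lem}\label{flow}
Let $s\le t\le2$ be stopping times and let $x,y\ge0$ be $\F_s$-measurable.
\begin{enumerate}
\item[(i)] $\Phi_{s,t}(x)\le\Phi_{s,t}(y)$ on $\{x\le y\}$, and $\E[|\Phi_{s,t}(x)-\Phi_{s,t}(y)|\,|\F_s]\le C|x-y|$.
\item[(ii)] $\E[\Phi_{s,t}(x)|\F_s]\le C\,\E[x+t-s|\F_s]$ and $\E[\Phi_{s,t}(x)^\beta|\F_s]\le C(1+x)^\beta$. Here $C$ is uniform over bounded sets of parameters.
\item[(iii)] If $q$ is repelling, then $\int_0^2\PP(X_u\le z)\,du\le Cz^{1-q}$ for $0<z\le1$.
\item[(iv)] If $x_0>0$, then $\PP(\inf_{u\le1}X_u>0)>0$.
\end{enumerate}
\end{Lem}

To describe the leading error on a step $I_0$ of length $h$, put
\begin{equation}\label{A}
\big(A,\Gamma(v)\big)=
\begin{cases}
\big(h^{-r-1/2}L^{12}_{I_0},\ (b_1b_2'-b_2b_1')(v)/v\big)&\text{if }\sigma_1>0,\\
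\big(h^{-r-1/2}L^{22}_{I_0},\ (b_2b_2')(v)/v\big)&\text{if }\sigma_1=0.
\end{cases}
\end{equation}

\begin{Lem}\label{local}
Let $V$ solve \eqref{V} with $V_s=v$, and let $\Delta=\log V_{s+h}-\log\Psi_{I_0}(v)$. The following hold uniformly in $v>0$.
\begin{enumerate}
\item[(i)] $\|K\|_p\le C_p$.
\item[(ii)] $\|\Delta\|_p\le C_ph^{r+1/2}$ and $|\E\Delta|\le Ch^{r+1}$.
\item[(iii)] On $\{K=1\}$ we have $\log V_{s+h}=H_h(v,W_{I_0},Z_{I_0})+h^{r+1/2}(\Gamma(v)A+\mathcal R)$, where $H_h$ is a deterministic function and $\|\mathcal R\1_{\{K=1\}}\|_{3/2}\to0$ as $h\to0$.
\end{enumerate}
\end{Lem}

\subsection{Strong rate of convergence for the truncated equation}

\begin{Prop}\label{trunc}
Let $0<t_*\le1$ and $t_i=(i/m)\wedge t_*$. Let $\widehat V$ be obtained by applying \eqref{step} on this grid from $\widehat V_0=V_0\ge1$, and let $\tau$ be the first grid time with $\widehat V_\tau\le1/2$ or $\tau=t_*$. Then
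\[
\Big\|\max_i|\log\widehat V_{t_i}-\log V_{t_i}|\Big\|_p\le C_pm^{-r},\qquad
\PP\Big(\inf_{t\le\tau}V_t\le\tfrac14\Big)\le C_pm^{-p}.
\]
\end{Prop}

\begin{proof}
We follow Milstein's passage from local to global errors \cite{MT}. Let $\bar U$ equal $\log\widehat V$ at the grid times and solve \eqref{U} between them. Then $\bar U$ solves \eqref{U} with the additional term $-\sum_{t_{i+1}\le t}\Delta_i$, where $\Delta_i$ is the error of the step started from $\widehat V_{t_i}$. Split $\Delta_i$ into its conditional mean and a martingale difference. By Lemma \ref{local}(ii), the supremum of the additional term has $L^p$-norm at most
\[
C_p\big(m\cdot m^{-r-1}+m^{1/2}\cdot m^{-r-1/2}\big).
\]
The first bound now follows from \eqref{jump}, Kunita's inequality and Gronwall's lemma.

Consequently the event
\begin{equation}\label{good}
\Omega_0=\Big\{\max_i|\log\widehat V_{t_i}-\log V_{t_i}|\le\log\tfrac54\Big\}
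\quad\text{satisfies}\quad\PP(\Omega_0^c)\le C_pm^{-p}.
\end{equation}
On $\Omega_0$ we have $V_{t_i}\ge2/5$ for $t_i<\tau$. To reach $1/4$ by time $\tau$, the process $V$ must therefore fall by the factor $5/8$ within one step. By \eqref{gq}, $e^{-Cj^2t}V_t^{-j}$ is a supermartingale for $j\ge1$. Such a fall thus has probability at most $m(5/8)^je^{Cj^2/m}$. Take $j=\sqrt m$.
\end{proof}

\subsection{Strong rate of convergence for the alpha-CIR process}

\begin{Lem}\label{block}
Consider a block from $(s,x)$ and let $m=m(x)$.
\begin{enumerate}
\item[(i)] Its cost has $L^p$-norm at most $C_pm$, and
\[
\E|y-\Phi_{s,s+\delta}(x)|\le Cxm^{-r},\qquad \E y\le Cx,\qquad
\PP\Big(\inf_{s\le t\le s+\delta}\Phi_{s,t}(x)\le x/4\Big)\le C/m .
\]
\end{enumerate}
Suppose further that the block is complete, that $q$ is repelling or attracting, and that $m_0$ is large enough, depending on $q$.
\begin{enumerate}
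\item[(ii)] $\E\delta\ge c\,\theta(x)$, and $\E e^{-\vartheta\delta}\le C/(\vartheta\,\theta(x))$ for $\vartheta>0$. For some $\vartheta>0$ and all $x\ge1$, $\E[e^{-\vartheta\delta}y]\le x/2$.
\item[(iii)] There is $x_1\in(0,1)$ such that, for $x\le x_1$, we have $\E(y\wedge1)^q\ge(1+c)x^q$ if $q$ is repelling and $\E(y\wedge1)^q\le(1-c)x^q$ if $q$ is attracting.
\end{enumerate}
\end{Lem}

\begin{proof}
The constants in this proof do not depend on $m_0$.

(i) The cost bound follows from Lemma \ref{local}(i). By \eqref{gq}, $\E V_\sigma^\beta\le C$ for all stopping times $\sigma\le1$. With $M=m^{4/(\alpha-1)}$,
\begin{equation}\label{yV}
\E|y/x-V_\tau|\le\E(V_\tau-M)^++\E[|\widehat V_\tau-V_\tau|;\Omega_0]+M\,\PP(\Omega_0^c)\le Cm^{-r}.
\end{equation}
Indeed, the first term is at most $CM^{1-\beta}=Cm^{-2}$, and the third is handled by \eqref{good}. For the second, use $|\widehat V_\tau-V_\tau|\le2V_\tau|\log\widehat V_\tau-\log V_\tau|$ on $\Omega_0$, H\"older's inequality and Proposition \ref{trunc}.

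Unless $V$ reaches $1/4$ by time $\tau$, it coincides on $[0,\tau]$ with $\Phi_{s,s+\theta\,\cdot}(x)/x$. The exceptional event has probability at most $C_pm^{-p}$, and both processes have bounded $\beta$-th moments at $\tau$. Another application of H\"older's inequality completes the proof of (i).

(ii) We claim that $\PP(\tau\le u)\le Cu$. This is trivial unless $1/m\le u<1$. In that case $\{\tau\le u\}\subset\Omega_0^c\cup\{\inf_{t\le u}V_t\le5/8\}$, and both events have probability at most $Cu$. The first two bounds follow. For $x\ge1$ we have $\delta=\tau$, so \eqref{yV} gives
\[
\E[e^{-\vartheta\delta}y/x]\le Cm_0^{-r}+\|V_\tau\|_\beta\,\|e^{-\vartheta\tau}\|_{\beta/(\beta-1)}.
\]
This is at most $1/2$ for large $m_0$ and $\vartheta$.

(iii) Dynkin's formula gives $\E V_\tau^q-1=\E\int_0^\tau V_t^qg_q(V_t)\,dt$. For a small fixed $u>0$, with probability at least $1/2$ we have $\tau>u$ and $|U|\le1$ on $[0,u]$. Hence the three quantities
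\[
\E\int_0^\tau V_t^q\chi(V_t)^{-j}\,dt,\qquad j\in\{1,0,\alpha-1\},
\]
lie between two positive constants. By \eqref{gq} and the limits of \eqref{par}, for small $x$ the number $\E V_\tau^q-1$ is at least $3c$ in the repelling case and at most $-3c$ in the attracting case. Finally, $|\E(y/x)^q-\E V_\tau^q|\le Cm_0^{-rq}$ by \eqref{yV}, and $0\le\E[y^q-(y\wedge1)^q]\le\E y\le Cx\le cx^q$ for small $x$.
\end{proof}

Only finitely many exponents $q$ are used below, and we fix $m_0$ accordingly. For a run, let $\mathcal D$ be the number of deaths and put $S_q=\sum_j(Y_j\wedge1)^q$. Here and in the next lemma, the sums extend over those $j$ for which a block starts at $\tau_j$.

\begin{Lem}\label{count}
A run from $(s,x)$ satisfies $\E\sum_j\theta(Y_j)\le C$ and $\E\sum_jY_j\le C(1+x)$. Moreover:
\begin{enumerate}
\item[(i)] if $q$ is repelling and $\lambda>0$, then $\E S_q+\lambda^q\,\E\mathcal D\le C$;
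\item[(ii)] if $q$ is attracting and $\lambda=0$, then $\E S_q\le C(x\wedge1)^q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Replace the last block by a complete one. This does not change the sums, and it changes $\mathcal D$ by at most one. The total duration is at most $2$, so Lemma \ref{block}(ii) gives $\E\sum\theta(Y_j)\le C$. In particular the number of blocks has finite mean, and the number of blocks with $Y_j>x_1$ has mean at most $C$.

Let $G(z)=z\1_{\{z>1\}}$. By Lemma \ref{block}(i) and (ii), for each block
\[
\E[e^{-\vartheta\tau_{j+1}}G(Y_{j+1})|\F_{\tau_j}]\le\tfrac12e^{-\vartheta\tau_j}G(Y_j)+C\theta(Y_j).
\]
Summing gives $\E\sum G(Y_j)\le C(1+x)$. Since $z\le G(z)+\theta(z)$, the bound on $\E\sum Y_j$ follows.

Let $F(z)=(z\wedge1)^q$. In case (i), Lemma \ref{block}(iii) yields
\[
\E[F(y_{j+1})-F(Y_j)|\F_{\tau_j}]\ge cF(Y_j)-2\cdot\1_{\{Y_j>x_1\}} .
\]
In addition, $F(Y_j)-F(y_j)$ is at least $(1-2^{-q})\lambda^q$ at a death and vanishes otherwise. Sum over $j$ and use $0\le F\le1$.

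In case (ii), choose $\vartheta$ such that $\E e^{-\vartheta\delta}\le x_1^q/2$ for blocks started above $x_1$. Then every block satisfies $\E[e^{-\vartheta\tau_{j+1}}F(Y_{j+1})|\F_{\tau_j}]\le(1-c)e^{-\vartheta\tau_j}F(Y_j)$, and we sum a geometric series.
\end{proof}

For the analysis we interpolate a run by $\bar Y_t=\Phi_{\tau_j,t}(Y_j)$, where $\tau_j$ is the last of its times not exceeding $t$.

\begin{Lem}\label{run}
Fix $\lambda$, and let $\bar S\ge1$ bound $\E S_\kappa$ for all starting points. Then the cost of a run has $L^p$-norm at most $C_p\bar SN$. For a run from $(s,x)$ and a stopping time $t\in[s,T]$,
\begin{align*}
\E|\bar Y_t-\Phi_{s,t}(x)|&\le C(\bar S+x)N^{-r}+C\lambda\,\E\mathcal D,\\
\E[\Phi_{s,t}(x);\ t\text{ is a death}]&\le C(\bar S+x)N^{-r}.
\end{align*}
\end{Lem}

\begin{proof}
We have the telescoping identity
\[
\bar Y_t-\Phi_{s,t}(x)=\sum_{j\ge1,\ \tau_j\le t}\big[\Phi_{\tau_j,t}(y_j)-\Phi_{\tau_{j-1},t}(Y_{j-1})\big]+\sum_{j\ge0,\ \tau_j\le t}\big[\Phi_{\tau_j,t}(Y_j)-\Phi_{\tau_j,t}(y_j)\big].
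\]
Since $1-r\kappa=\kappa$, we have $z\,m(z)^{-r}\le N^{-r}((z\wedge1)^\kappa+z)$. By Lemmas \ref{flow}(i), \ref{block}(i) and \ref{count}, the first sum has $L^1$-norm at most $C(\bar S+x)N^{-r}$. The second has $L^1$-norm at most $C\lambda\E\mathcal D$ if $\lambda>0$, and at most $Cx_*\le CN^{-r}$ if $\lambda=0$. This proves the first estimate.

If $t=\tau_j$ is a death, omit the last term of the second sum. The left side becomes $y_j-\Phi_{s,t}(x)$ with $y_j<x_*$. The remaining terms of the second sum are non-negative by monotonicity. This proves the second estimate.

For the cost, let $p$ be an integer and $z_j=(Y_j\wedge1)^\kappa$. The inequality $S_\kappa^p\le p\sum_jz_j(\sum_{i\ge j}z_i)^{p-1}$, the Markov property and induction give $\E S_\kappa^p\le p!\,\bar S^p$. Given $\F_{\tau_j}$, the cost of block $j$ has mean at most $CNz_j$ and $p$-th moment at most $C_pN^pz_j$. Now apply \eqref{ros}.
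\end{proof}

\begin{Thm}\label{thmA}
Suppose that $a>\sigma_1^2/(2+2\alpha)$ and let $\lambda=2x_*$, or that $a=0$ and let $\lambda=0$. Then the output $\widehat X\ge0$ of the run from $(0,x_0)$ satisfies
\[
\E|X_T-\widehat X|\le CN^{-r},\qquad\|\mathrm{cost}\|_p\le C_pN .
\]
\end{Thm}

\begin{proof}
If $\sigma_1>0$, then $1-\kappa=1/(1+\alpha)$. Hence $\kappa$ is repelling in the first case, and it is attracting in the second. Lemma \ref{count} allows $\bar S=C$ and gives $\lambda\E\mathcal D\le Cx_*^{1-\kappa}=CN^{-r}$. Moreover $\widehat X=\bar Y_T$; for $a=0$ this holds because zero is absorbing. Lemma \ref{run} concludes the proof.
\end{proof}

\subsection{The remaining parameters}

\begin{Thm}\label{thmB}
Suppose that $0<a\le\sigma_1^2/(2+2\alpha)$. For every $\eps\in(0,1]$ there is an algorithm $\mathcal A_\eps$ with output $\widehat X\ge0$ such that $\E|X_T-\widehat X|\le\eps$ and $\E[\mathrm{cost}]\le C\eps^{-1/r}$.
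\end{Thm}

\begin{proof}
Here $r=1/\alpha$. Fix an attracting $q_-<\kappa$ and a repelling $q_+$. Put $\gamma=(1-q_+)/4$ and fix an integer $p>2r/\gamma$. Keeping $\alpha,a,\sigma_1$ fixed, we treat at once the class $\mathcal P$ of all problems $(k,\sigma_2,x_0,T)$ with $T\le1$ and with $|k|,\sigma_2,x_0$ below a given bound. We construct $\mathcal A_\eps$, measurably in the problem, and estimate
\[
M(\eps)=\sup_{\mathcal P}\|\text{cost of }\mathcal A_\eps\|_p .
\]
The construction involves a large integer $n$ and a small $\lambda>0$, both independent of $\eps$. Put $\rho=1/n$. Constants $C_*$ may depend on $n$ and $\lambda$, while constants $C$ may not. All runs use the same $N$, with $N^{-r}\le\eps$ and $2x_*\le\lambda$.

By Lemmas \ref{count}(ii) and \ref{run}, a killed run from $x$ has error at most $C(1+x)N^{-r}$ at its end time, and cost at most $CN$ in $L^p$.

The \emph{pilot} is the run from $(0,x_0)$ with restart level $\lambda$. In this proof $\bar Y$ denotes its interpolation. A run with this restart level consists of at most $1+\mathcal D$ killed runs, and $\E\mathcal D\le C\lambda^{-q_+}$. So Lemma \ref{run} applies with $\bar S=C_*$. The pilot costs at most $C_*N$ in $L^p$, and for every stopping time $t\le T$,
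\begin{equation}\label{pilot}
\E|X_t-\bar Y_t|\le C\lambda^{1-q_+}+C_*N^{-r},\qquad
\E[X_t;\ t\text{ is a death of the pilot}]\le C_*N^{-r}.
\end{equation}
In particular, for any fixed $\eps_0>0$, a single run with suitable restart level and suitable $N$ can serve as $\mathcal A_\eps$ for all $\eps\in(\eps_0,1]$. For $\eps\le\eps_0\le n^{-\gamma}$ we now build $\mathcal A_\eps$ from $\mathcal A_{n^\gamma\eps}$.

\medskip\noindent\emph{Step 1: the algorithm.}
Let $t<T$ be a stopping time and $t^+=(t+\rho)\wedge T$. The process $\Phi_{t,t+\rho u}(0)/\rho$ solves \eqref{sde} with parameters $(a,\rho k,\sigma_1,\rho^{2/\alpha-1}\sigma_2)$. With horizon $(t^+-t)/\rho$, this is a problem in $\mathcal P$. Applying $\mathcal A_{n^\gamma\eps}$ to it and multiplying by $\rho$, we obtain an $\F_{t^+}$-measurable $\zeta\ge0$ with
\begin{equation}\label{call}
\E[|\zeta-\Phi_{t,t^+}(0)|\,|\F_t]\le\rho n^\gamma\eps\le\eps .
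\end{equation}
We refer to this as a \emph{call} at $t$.

A \emph{chain} from $(s,x)$ starts with a killed run from $(s,x)$. If the run dies at a time $t<T$, the chain makes a call at $t$. It continues with a killed run from $(t^+,\zeta)$, and so on until time $T$. Its calls are at least $\rho$ apart, so it contains at most $n$ calls and $n+1$ runs.

For $1\le i\le n$, let cell $i$ be $[(i-1)\rho,i\rho)\cap[0,T)$. Let $s_i$ be the first death of the pilot in cell $i$, with $s_i=\infty$ if there is none. If $s_i<\infty$, chain $i$ is the chain from $(s_i,0)$. Chain $0$ is the chain from $(0,x_0)$. Let $\iota$ be the largest $i$ with $s_i<\infty$, and $\iota=0$ if there is none.

The algorithm $\mathcal A_\eps$ computes the pilot, then computes chain $\iota$ only, and returns its final value. The other chains appear only in the analysis. They are needed because $\iota$ depends on the future, whereas each single chain is adapted.

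\medskip\noindent\emph{Step 2: the error.}
As in Lemma \ref{run}, the difference between chain $i$ and $X$ is a sum of errors transported by the flow. These are the initial error $X_{s_i}$ (for $i\ge1$), the errors of the runs and the errors of the calls. By \eqref{pilot} and Lemma \ref{flow}, the first two kinds contribute at most $C_*N^{-r}$ in $L^1$, even when summed over all chains. A chain has the value $0$ when it makes a call. Hence, if $t$ is the time of the $l$-th call of chain $i$, with $t=\infty$ if there is no such call, then \eqref{call} gives
\begin{equation}\label{small}
\E[X_t;\ t<T]\le C_*\eps .
\end{equation}

Let $H_j$ be the event that some chain makes a call in cell $j$. Apply \eqref{small} and Lemma \ref{flow}(ii) at the first such call. For $u\in[j\rho,(j+1)\rho]$ this gives $\E[X_u;H_j]\le C\rho+C_*\eps$, and therefore
\[
\PP(H_j)\le\PP(X_u\le\sqrt\rho)+C\sqrt\rho+C_*\eps .
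\]
Integrating in $u$, summing in $j$ and using Lemma \ref{flow}(iii), we get $\rho\sum_j\PP(H_j)\le Cn^{-2\gamma}+C_*\eps$.

Say that a call of chain $i$ at time $t$ is \emph{live} if $s_{i'}>t$ for all $i'>i$. This event belongs to $\F_t$, and every call of chain $\iota$ is live. Cell $j$ contains at most two live calls: one of chain $j$, and one of the last existing chain with smaller index. We may thus apply \eqref{call} to each live call and obtain
\begin{equation}\label{err}
\E|X_T-\widehat X|\le C_*N^{-r}+C\rho n^\gamma\eps\sum_j\PP(H_j)\le C_*N^{-r}+\eps\,(Cn^{-\gamma}+C_*\eps).
\end{equation}

\medskip\noindent\emph{Step 3: the number of calls.}
Let $\Lambda\le n$ be the number of calls in chain $\iota$. With $\eta=\lambda^{1-q_+}+C_*\eps$, we claim that
\begin{equation}\label{three}
\PP(\Lambda\ge3)\le Cn^2\eta^{q_-}.
\end{equation}
We may assume $\eta\le1$. Fix $i$, let $t$ be the time of the second call of chain $i$, and put $B=\{t<T-\rho\}\in\F_t$. On $\{\iota=i,\ \Lambda\ge3\}$ the event $B$ occurs, and the pilot has no death in $[t,t+\rho]$, because $t\ge i\rho$. We show that this is unlikely.

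By \eqref{small} and \eqref{pilot}, $\E[\bar Y_t;B]\le C\eta$. Let $[\tau_j,\tau_{j+1})$ be the block of the pilot containing $t$. Then $t'=\tau_{j+1}$ is a stopping time and $t'-t\le Y_j\wedge1$. By Lemmas \ref{block}(i) and \ref{count}, the probability that $\bar Y$ falls to a quarter of its starting value in some block started at or above $\lambda$ is at most $C_*/N\le C_*\eps$. Outside this event, $Y_j\le\lambda+4\bar Y_t$. Hence $\E[t'-t;B]\le C\eta$. Lemma \ref{flow}(ii), \eqref{small} and \eqref{pilot} then give $\E[\bar Y_{t'};B]\le C\eta$.

If $t'$ is not a death, the pilot continues up to its next death as a killed run from $(t',\bar Y_{t'})$. The duration of this run is at most its sum $S_{q_-}$. By Lemma \ref{count}(ii) and Jensen's inequality, the time from $t$ to the next death of the pilot, or to $T$ if there is none, has expectation at most $C\eta^{q_-}$ on $B$. Markov's inequality and a sum over $i$ prove \eqref{three}.

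\medskip\noindent\emph{Step 4: the cost.}
The pilot and the runs of all chains together cost at most $C_*N$ in $L^p$. Let $z_{il}$ be the cost of the $l$-th call of chain $i$, or $0$ if there is no such call. Given the past at the start of the call, $z_{il}$ has $p$-th moment at most $M^p$, where $M=M(n^\gamma\eps)$. With $b=n^{2/p}M$, the calls of chain $\iota$ cost at most
\[
b\Lambda+\max_i\sum_lz_{il}\1_{\{z_{il}>b\}} .
\]
Each term of the sum has conditional mean at most $M^pb^{1-p}\le M/n$. By \eqref{ros}, each sum has $p$-th moment at most $CnM^p$. So the maximum has $L^p$-norm at most $Cn^{2/p}M$. If $\PP(\Lambda\ge3)\le n^{-p}$, then $\|\Lambda\|_p\le3$, and thus
\begin{equation}\label{cost}
M(\eps)\le C_*N+Cn^{2/p}M(n^\gamma\eps).
\end{equation}

\medskip\noindent\emph{Step 5: choice of the constants.}
First choose $n$ such that $Cn^{-\gamma}\le1/4$ in \eqref{err} and $Cn^{2/p-\gamma/r}\le1/2$ in \eqref{cost}. Next choose $\lambda$ such that the right side of \eqref{three} is at most $n^{-p}$ whenever $\eta\le2\lambda^{1-q_+}$. Put $N=\lceil(C_0/\eps)^{1/r}\rceil$, with $C_0\ge1$ so large that $C_*N^{-r}\le\eps/2$ in \eqref{err}. Finally take $\eps_0$ so small that, for $\eps\le\eps_0$, we have $2x_*\le\lambda$, $\eta\le2\lambda^{1-q_+}$ and $C_*\eps\le1/4$ in \eqref{err}. Then the error is at most $\eps$, and
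\[
\eps^{1/r}M(\eps)\le C_*+\tfrac12\,(n^\gamma\eps)^{1/r}M(n^\gamma\eps),\qquad\eps\le\eps_0 .
\]
The recursion reaches $(\eps_0,1]$ after finitely many steps. Hence $\eps^{1/r}M(\eps)$ is bounded.
\end{proof}

\section{Optimality of the rate}

\begin{Thm}\label{thmC}
Let $x_0,T>0$. There is $c>0$ such that, for all $N\ge1$, every algorithm with $\E[\mathrm{cost}]\le N$ satisfies
\[
\PP\big(|X_T-\widehat X|\ge cN^{-r}\big)\ge c .
\]
\end{Thm}

\begin{proof}
We construct a variable which is correlated with the solution, but is centred given everything the algorithm has seen.

\medskip\noindent\emph{Step 1: localisation.}
By Lemma \ref{flow}(iv) and a rescaling of time and space, we may assume that $T=1$ and $p_0:=\PP(\inf_{t\le1}X_t\ge1)>0$. Let $V=e^U$ solve \eqref{V} with the parameters and the initial value of $X$. Let $\widehat V$ be the scheme of Proposition \ref{trunc} with $m$ steps of length $h=1/m$. Below, $o(1)$ refers to $m\to\infty$ and is uniform over all algorithms. By that proposition, the event $G=\{\min_i\widehat V_{ih}>1/2\}$ satisfies
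\begin{equation}\label{G}
\PP(G)\ge p_0-o(1),\qquad\PP\Big(G,\ \inf_{t\le1}V_t\le\tfrac14\Big)=o(1).
\end{equation}

With $\varrho(v)=v\chi'(v)/\chi(v)\in[0,1]$, the function $\Gamma$ in \eqref{A} equals
\[
\Big(\frac1\alpha-\frac12\Big)\frac{b_1b_2}{v^2}\,\varrho\quad\text{if }\sigma_1>0,\qquad
\frac{b_2^2}{v^2}\Big(1-\Big(1-\frac1\alpha\Big)\varrho\Big)\quad\text{if }\sigma_1=0 .
\]
It is continuous, non-negative everywhere and positive on $[1/4,\infty)$.

The law of $A$ given $(W_{I_0},Z_{I_0})$ has no atoms. Indeed, if $\sigma_1>0$, then $A$ is Gaussian with positive variance given $Z$ and $W_{I_0}$. If $\sigma_1=0$, then $2L^{22}_{I_0}=Z_{I_0}^2-[Z]_{I_0}$, and it suffices that $(Z_{I_0},[Z]_{I_0})$ has a density. On the event that two jumps exceed a given $z>0$, condition on everything except the sizes $y_1,y_2$ of the first two such jumps. The map $(y_1,y_2)\mapsto(y_1+y_2,y_1^2+y_2^2)$ has non-zero Jacobian almost everywhere, so the conditional law has a density. Then let $z\downarrow0$.

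\medskip\noindent\emph{Step 2: the test variable.}
Let $\omega_i$ be the path of increments of $(W,Z)$ on step $i$, that is, on $[(i-1)h,ih]$. Let $\G_0$ be generated by the seed and the values of $(W,Z)$ on the grid. Given $\G_0$, the $\omega_i$ are independent. Let $O$ be the set of steps which are bisected in the computation of $\widehat V$, or whose interior contains an evaluation time of the algorithm.

For $B\subset\{1,\dots,m\}$ put $\G_B=\G_0\vee\sigma(\omega_i:i\in B)$. Since evaluations are sequential, $\{O=B\}\in\G_B$, and on this event $\widehat X$ and $\widehat V$ agree with $\G_B$-measurable variables. Thus $O$, $\widehat X$, $\widehat V$ and $G$ are measurable with respect to
\[
\G=\{E:\ E\cap\{O=B\}\in\G_B\text{ for all }B\}.
\]
Given $\G$, the $\omega_i$ with $i\notin O$ are independent and have their $\G_0$-conditional laws. Let $A_i$ be the variable \eqref{A} on step $i$, and set
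\[
\zeta_i=\arctan A_i-\E[\arctan A_i|\G_0],\qquad w_i=\1_G\1_{\{i\notin O\}},\qquad S=h^{1/2}\sum_iw_i\zeta_i .
\]
Then $\E[S|\G]=0$ and $\|S\|_2\le2$.

\medskip\noindent\emph{Step 3: the correlation.}
Let $(\omega_i')$ be a conditionally independent copy of $(\omega_i)$ given $\G_0$, with corresponding variables $A_i'$ and $\zeta_i'$. Let $U^i$ solve \eqref{U} with $\omega_i$ alone replaced by $\omega_i'$. This replacement does not change $w_i$: if step $i$ is not entered, all observations stay the same. Therefore $\E[w_iU^i_1\zeta_i]=0$, and exchangeability gives
\[
\E[w_iU_1\zeta_i]=\tfrac12\,\E[w_i(U_1-U^i_1)(\zeta_i-\zeta_i')].
\]

After time $ih$, the difference $U-U^i$ solves a linear equation whose coefficients are difference quotients of those in \eqref{U}. Its drift and diffusion coefficients are bounded, and its jump coefficient obeys the bounds \eqref{jump}. Hence $U_1-U_1^i=J_i(U_{ih}-U^i_{ih})$, where $J_i>0$ is a stochastic exponential with $\E J_i^3+\E J_i^{-1}\le C$. Apply Lemma \ref{local}(iii) to both copies. The terms $H_h$ cancel, and H\"older's inequality gives
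\begin{equation}\label{corr}
h^{-r}\E[U_1S]=\frac h2\sum_{i=1}^m\E\big[w_iJ_i\,\Gamma(V_{(i-1)h})\,Q_i\big]+o(1),
\end{equation}
where $Q_i=(A_i-A_i')(\arctan A_i-\arctan A_i')$. By Step 1, $Q_i>0$ almost surely, so all the integrands are non-negative.

Let $E_i$ be the event that step $i$ is not bisected and $Q_i\ge\eta$. These events are independent. By scaling they have a common probability $p_1$ which does not depend on $m$, and $p_1>0$ for small $\eta>0$. The law of large numbers and \eqref{G} give $h\sum_i\PP(G\cap E_i)\ge p_0p_1-o(1)$. By \eqref{G} and the bounds $\E J_i^{-1}\le C$ and $\E V_t\le C$, there is $\eta'>0$ such that
\[
\max_i\PP\big(G,\ J_i\Gamma(V_{(i-1)h})<\eta'\big)\le p_0p_1/4+o(1).
\]
The algorithm enters at most $N$ steps on average. So \eqref{corr} is at least $\frac12\eta\eta'(\frac34p_0p_1-N/m)-o(1)$. Take $m=\lceil C_1N\rceil$. For every sufficiently large $C_1$ we obtain
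\[
h^{-r}\E[U_1S]\ge c_0:=\eta\eta'p_0p_1/8 .
\]

\medskip\noindent\emph{Step 4: conclusion.}
Put
\[
D=h^{-r}(U_1-\log\widehat V_1),\qquad \widehat D=h^{-r}\big(\log(\widehat X\vee\tfrac14)-\log\widehat V_1\big).
\]
Then $\E[DS]\ge c_0$, and $\|D\|_4\le C$ by Proposition \ref{trunc}. Let $D_M$ and $\widehat D_M$ be the projections of $D$ and $\widehat D$ onto $[-M,M]$. Fix $M$, independently of $m$, such that $\|D-D_M\|_2\le c_0/4$. Since $\widehat D_M$ is $\G$-measurable, $\E[(D_M-\widehat D_M)S]\ge c_0/2$. The Cauchy-Schwarz inequality gives $\E[(D_M-\widehat D_M)^2;G]\ge c_0^2/16$. As $|D_M-\widehat D_M|\le\min\{2M,|D-\widehat D|\}$, it follows that
\[
\PP\big(G,\ |D-\widehat D|>c_0/8\big)\ge\frac{3c_0^2}{256M^2}.
\]
On $\{\inf_{t\le1}V_t>1/4\}$ we have $X_1=V_1$ and $|X_1-\widehat X|\ge\frac14h^r|D-\widehat D|$. By \eqref{G}, the theorem follows once $C_1$ is large enough.
\end{proof}

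\begin{Cor}\label{main}
Let $\alpha\in(1,2)$, $a,\sigma_1\ge0$, $k\in\mathbb R$ and $\sigma_2,x_0,T>0$, and let $r$ be given by \eqref{r}. There are $c,C>0$ such that for all $N\ge1$,
\[
cN^{-r}\le e_N(T)\le\sup_{t\le T}e_N(t)\le CN^{-r}.
\]
The upper bound is attained by algorithms with non-negative output.
\end{Cor}

\begin{proof}
The lower bound follows from Theorem \ref{thmC}. Theorems \ref{thmA} and \ref{thmB} cover all parameters and are uniform in the horizon, so they give the upper bound for large $N$. For bounded $N$ use the output $0$.
\end{proof}

\section*{Conclusion}

The optimal strong order for the alpha-CIR process is $1/\alpha$ with a Brownian part and $2/\alpha-1/2$ without one. It does not depend on the behaviour of the process at zero. Since the lower bound holds in probability, the same orders are optimal in $L^p$ for all $0<p\le1$. We have counted evaluations of the noise and have not tried to optimise constants, which are large in Theorem \ref{thmB}. Errors in $L^p$ with $1<p<\alpha$ are not covered, because Lemma \ref{flow}(i) is specific to $L^1$.

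\section{Appendix}

\subsection{Estimates for the flow}

\begin{proof}[Proof of Lemma \ref{flow}]
(i) Let $x\le y$, and suppose that $\sigma=\inf\{u\ge s:\Phi_{s,u}(x)>\Phi_{s,u}(y)\}$ is finite. The jump maps $v\mapsto v+\sigma_2v^{1/\alpha}z$ are increasing, so the order still holds at $\sigma$. By right-continuity the two solutions are equal at $\sigma$. By uniqueness they agree afterwards, which is a contradiction. Thus $e^{ku}(\Phi_{s,u}(y)-\Phi_{s,u}(x))$ is a non-negative local martingale, and the estimate follows by optional stopping.

(ii) The first bound follows from It\^o's formula for $e^{ku}\Phi_{s,u}(x)$ and Fatou's lemma. For $0<q<\alpha$ and $z>0$, the generator of \eqref{sde} maps the function $x\mapsto(x+z)^q$ to
\begin{equation}\label{gen}
q(a-kx)(x+z)^{q-1}+\tfrac12q(q-1)\sigma_1^2x(x+z)^{q-2}+\nu_q\sigma_2^\alpha x(x+z)^{q-\alpha}.
\end{equation}
For $q=\beta$ and $z=1$ this is at most $C(1+x)^\beta$, which gives the second bound.

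(iii) Let $q$ be repelling and $z\le1$. Since $q+1-\alpha>q-1$, the expression \eqref{gen} is at least $c(x+z)^{q-1}-C(1+x)$. Dynkin's formula and (ii) give $\E\int_0^2(X_u+z)^{q-1}du\le C$, and the claim follows.

(iv) By (ii), $e^{ku}(X_u-\Phi_{0,u}(0))$ is a true non-negative martingale on $[0,1]$ with mean $x_0$. It is positive at time $1$ with positive probability. On that event its infimum over $[0,1]$ is almost surely positive, and so is the infimum of $X$.
\end{proof}

\subsection{Estimates of the error in one step}

\begin{proof}[Proof of Lemma \ref{local}]
Let $n_\ell$ be the number of all dyadic intervals $I$ of level $\ell$ with $Z_I>R_\ell$. It is binomial, with mean at most $C2^{-\alpha\sqrt\ell}$ by \eqref{Z}. Hence $\E n_\ell^p\le C_p2^{-\alpha\sqrt\ell}$. Since $K\le1+\sum_\ell n_\ell$, this proves (i). We prove (ii) and (iii) in four steps.

\medskip\noindent\emph{Step 1: a change of measure.}
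Fix a dyadic interval $I=[s_I,t_I]$ of level $\ell$, write $R=R_\ell$, and define the Esscher transform
\[
\frac{d\Q_I}{d\PP}=\exp\big(-Z_I/R-c_Z|I|R^{-\alpha}\big).
\]
Since $|I|R^{-\alpha}\le2^{-\ell}$, we have $\1_{\{Z_I\le R\}}\le C\,d\Q_I/d\PP$. Under $\Q_I$, the process $W$ is still a Brownian motion. On $I$, the process $Z$ has L\'evy measure $e^{-z/R}\nu(dz)$ and mean $-\alpha c_ZR^{1-\alpha}$ per unit time. Moreover $\int z^pe^{-z/R}\nu(dz)=C_pR^{p-\alpha}$. Therefore, for adapted c\`adl\`ag $H$ and $t\in I$,
\begin{equation}\label{int}
\E_{\Q_I}\sup_{u\in[s_I,t]}\Big|\int_{s_I}^uH_-\,dL^j\Big|^p\le C_p\,h^{p\mathsf e_j}\,2^{-2\ell/3}\,\frac1{|I|}\int_{s_I}^t\E_{\Q_I}|H_u|^p\,du .
\end{equation}
For $j=0,1$ this is standard. For $j=2$, Kunita's inequality and the bound on the mean give the factor $C_pR^p2^{-\ell}=C_ph^{p/\alpha}2^{p\sqrt\ell-\ell}$.

Write $H=O_i(y)$ if $\E_{\Q_I}\sup_I|H|^p\le C_py^p2^{-2i\ell/3}$ for all $p\ge2$, uniformly in $I$, $h$ and $v$. By \eqref{int}, integration against $L^j$ turns $O_i(y)$ into $O_{i+1}(yh^{\mathsf e_j})$. By the Cauchy-Schwarz inequality, $O_1(y)O_1(y')=O_1(yy')$. If a family of random variables satisfies $H_I=O_2(y)$, then
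\[
\E\max_{i\le K}|H_{I_i}|^p\le\sum_\ell\ \sum_{I\text{ of level }\ell}\E[|H_I|^p;Z_I\le R_\ell]\le C_py^p\sum_\ell2^{-\ell/3}.
\]
Together with (i), this shows that
\begin{equation}\label{leaves}
H_I=O_2(y)\quad\Longrightarrow\quad\Big\|\sum_{i\le K}|H_{I_i}|\Big\|_p\le C_py .
\end{equation}

\medskip\noindent\emph{Step 2: expansion on one interval.}
In this step all drivers and iterated integrals start at $s_I$. Put $v_I=V_{s_I}$, $D_t=V_t/v_I-1$ and $B_j(x)=b_j(v_I(1+x))/v_I$. Then $D=\sum_l\int B_l(D_-)\,dL^l$. We write $B_j,B_j',B_j''$ for the values at $0$, which are bounded. For $i\le2$, the remainder in the Taylor expansion of $B_j$ of order $i$ at $0$ is at most $C|x|^{i+1}$ for all $x>-1$.

Let $\epsilon=h^{1/2}$ if $\sigma_1>0$ and $\epsilon=h^{1/\alpha}$ if $\sigma_1=0$, so that $\epsilon h^{1/\alpha}=h^{r+1/2}$. By \eqref{int} and Gronwall's lemma, $D=O_1(\epsilon)$. Hence $D=\sum_jB_jL^j+O_1(\epsilon^2)$, and
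\begin{equation}\label{exp1}
B_l(D)=B_l+B_l'\sum_jB_jL^j+O_1(\epsilon^2).
\end{equation}
For $l\in\{0,2\}$, the integral of the remainder against $L^l$ is $O_2(\epsilon^2h^{1/\alpha})$, and thus $O_2(h^{r+1})$.

The index $l=1$ occurs only when $\sigma_1>0$, and it requires one more term. Integrating \eqref{exp1} gives
\[
D=\sum_jB_jL^j+B_1B_1'L^{11}+O_1(h^{r+1/2}),\qquad D^2=B_1^2W^2+O_1(h^{r+1/2}).
\]
Since $D^3=O_1(h^{3/2})$ and $r<1$, it follows that
\[
B_1(D)=B_1+B_1'\sum_jB_jL^j+B_1(B_1')^2L^{11}+\tfrac12B_1^2B_1''W^2+O_1(h^{r+1/2}).
\]
The integral of this remainder against $W$ is again $O_2(h^{r+1})$. As $L^{11}_I=(W_I^2-|I|)/2$, we arrive at
\begin{equation}\label{xi}
\xi_I:=D_{t_I}-\pi_I(v_I)=\sum_{\mathsf w}d_{\mathsf w}(v_I)L^{\mathsf w}_I+O_2(h^{r+1}).
\end{equation}
If $\sigma_1=0$, the $L^{\mathsf w}_I$ are the $L^{jl}_I$ with $j,l\in\{0,2\}$. If $\sigma_1>0$, they are the $L_I^{jl}$ with $(j,l)\ne(1,1)$, together with $\int_IL^{11}dW$ and $\int_IW^2dW$. Each of them is $O_2(h^{r+1/2})$, and so is $\xi_I$. The coefficients $d_{\mathsf w}(v)$ are bounded and Lipschitz in $\log v$, and $d_{jl}(v)=b_j(v)b_l'(v)/v$.

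\medskip\noindent\emph{Step 3: composition.}
Let $\Psi^0=\psi_{I_K}\circ\dots\circ\psi_{I_1}$ and $\Delta^0=\log V_{s+h}-\log\Psi^0(v)$. We claim that
\begin{equation}\label{comp}
\|\Delta^0\|_p\le C_ph^{r+1/2},\qquad
\Big\|\Delta^0-\sum_{\mathsf w}d_{\mathsf w}(v)\sum_{i\le K}L^{\mathsf w}_{I_i}\Big\|_{3/2}\le Ch^{r+1}.
\end{equation}
Put $\eta_I=|I|+|W_I|+W_I^2+Z_I^-+|\xi_I|$ and $\eta=\sum_i\eta_{I_i}$, where $Z_I^-=\max\{-Z_I,0\}$. By \eqref{Z} and scaling, the sum of $\E(Z_I^-)^p$ over all dyadic $I$ is at most $C_ph^{p/\alpha}$. With (i) and \eqref{leaves}, this gives $\|\eta\|_p\le C_ph^{1/2}$. So for any fixed $c>0$, the event $\{\eta>c\}$ has probability at most $C_ph^p$.

This event is negligible in \eqref{comp}, because all the variables there have bounded moments of every order. For $\Delta^0$ this follows from \eqref{U} and from
\[
|\log(\Psi^0(v)/v)|\le CK\log\Big(2+\sup_{I_0}|W-W_s|+\sup_{I_0}|Z-Z_s|\Big).
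\]

We now work on $\{\eta\le c\}$ with $c$ small. For an interval $I$ of the partition, write $\pi_I(e^u)=\phi(u)Z_I^++\tilde\pi_I(u)$. Then $|\tilde\pi_I|+|\tilde\pi_I'|+|\xi_I|\le C\eta_I\le1/4$ for all $u$. So the maximum in $\psi_I$ is attained by its second entry, and
\[
\frac d{du}\log\psi_I(e^u)=1+\frac{\tilde\pi_I'+\phi'Z_I^+}{1+\tilde\pi_I+\phi Z_I^+}\in\big[\tfrac12,\,1+C\eta_I\big],
\]
because $-\phi/2\le\phi'\le0$. By the mean value theorem,
\[
\log V_{t_I}-\log\psi_I(v_I)=\log(1+\pi_I(v_I)+\xi_I)-\log(1+\pi_I(v_I))
\]
equals $\xi_I$ times a factor in $(0,2]$. Both this factor and the derivative above differ from $1$ by at most $C(\eta_I+|Z_I|\wedge1)$. Telescoping over the partition therefore gives
\[
\Delta^0=\sum_{i\le K}J_i\,\xi_{I_i},\qquad0\le J_i\le C,\qquad|J_id_{\mathsf w}(v_{I_i})-d_{\mathsf w}(v)|\le C\Theta,
\]
where $\Theta=\eta+K(1\wedge\sup_{I_0}|Z-Z_s|)+\sup_{I_0}|U-U_s|$. By \eqref{Z}, $\E(1\wedge\sup_{I_0}|Z-Z_s|)^2\le Ch$, and hence $\|\Theta\|_{7/4}\le Ch^{1/2}$. Now \eqref{comp} follows from \eqref{xi}, \eqref{leaves} and H\"older's inequality.

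\medskip\noindent\emph{Step 4: conclusion.}
The partition depends only on $Z$, and every $L^{\mathsf w}$ which involves $W$ changes sign when $W$ does. For these $\mathsf w$, the sum $\sum_iL^{\mathsf w}_{I_i}$ is centred. The mean of the double sum in \eqref{comp} is therefore exactly the exponent in \eqref{step}, and it is of order $h^{r+1/2}$ by \eqref{leaves}. This proves (ii).

On $\{K=1\}$, the value $\Psi^0(v)$ is a function of $(v,W_{I_0},Z_{I_0})$. If $\sigma_1>0$, substitute $L^{21}_{I_0}=W_{I_0}Z_{I_0}-L^{12}_{I_0}$ in \eqref{comp}. All other $L^{\mathsf w}_{I_0}$ are $O_2(h^{3/2}+h^{2/\alpha})$, which is of smaller order than $h^{r+1/2}$. If $\sigma_1=0$, all $L^{\mathsf w}_{I_0}$ other than $L^{22}_{I_0}$ are $O_2(h^{1+1/\alpha})$, which is of smaller order than $h^{r+1/2}=h^{2/\alpha}$. This proves (iii).
\end{proof}

\end{document}
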